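\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\id}{id}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dpp}{\partial_+}
\newcommand{\dpm}{\partial_-}
\newcommand{\rstar}{{\ast_r}}
\newcommand{\ov}{\overline}
\newcommand{\tensor}{\otimes}

\begin{document}

\title[Filtered forms, cones, and the Bianchi identity]
{Filtered Forms, Mapping Cones, and the Bianchi Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

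\begin{abstract}
Tanaka-Tseng proved that Tsai-Tseng-Yau's $A_\infty$-algebra of $p$-filtered forms on a symplectic manifold $(M,\om)$ is naturally equivalent to the mapping cone of $\om^{p+1}$. We give a short proof. Evaluated on a single element of degree one with noncommuting coefficients, the operations of Tsai-Tseng-Yau add up to a projected curvature, and all the equations for an $A_\infty$ map then follow at once from the Bianchi identity. The only outside input is the Lefschetz decomposition. We use no homotopy transfer theorem, and the $A_\infty$ relations for filtered forms come out as a consequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In~\cite{tty}, Tsai-Tseng-Yau attached to each symplectic manifold $(M^{2n},\om)$ a sequence of $A_\infty$-algebras $\cF_0,\ldots,\cF_n$. Their operations are given by a list of formulas that change with the degrees of the inputs. A much plainer object is the commutative differential graded algebra (cdga)
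\[
\cone(\om^{p+1})=\Om(M)\oplus\theta\,\Om(M),\qquad d\theta=\om^{p+1},
\]
which models the forms on an $S^{2p+1}$ bundle over $M$ when $[\om]$ is integral. In this paper, we give a new proof of the main theorem of Tanaka-Tseng~\cite[Theorem~1.1]{tt}, which identifies the two.

\begin{theorem}[Tanaka-Tseng]\label{thm.main}
Let $(M^{2n},\om)$ be any symplectic manifold and let $0\le p\le n$. There is a quasi-isomorphism of $A_\infty$-algebras
\[
g:\cF_p\longrightarrow\cone(\om^{p+1})
\]
that commutes with pullback by local symplectomorphisms. Its linear part embeds $\cF_p$ as a strong deformation retract, and $g^l=0$ for $l\ge3$.
\end{theorem}

The argument can be motivated by a computation from gauge theory. Let $a$ be a connection form, with curvature $F=da+a^2$ and covariant derivative $\nabla$. The connection $X=a+\theta\phi$ on the cone has curvature
\begin{equation}\label{eqn.intro}
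dX+X^2=(F+\om^{p+1}\phi)-\theta\,\nabla\phi .
\end{equation}
Choose $\phi$ so as to cancel the part of $F$ that is divisible by $\om^{p+1}$. The first term of~\eqref{eqn.intro} is then a $p$-filtered form. By the Bianchi identity $\nabla F=0$, this term determines $\om^{p+1}\nabla\phi$. So the whole curvature can be recovered from two pieces: the filtered part of $F$, and the component of $\nabla\phi$ in the kernel of $\om^{p+1}$. We show that for a generic connection these two pieces are exactly the operations of $\cF_p$, and that the formula recovering the curvature from them is exactly the statement that $g$ is an $A_\infty$ map.

Two comparisons with earlier work are in order.

First: How does this differ from the known arguments? The map $g$ is the one written down in~\cite{tt}; only the proof is new. There, one expands elements of the cone in primitive forms, checks two chain maps and a chain homotopy in separate ranges of degrees, and then verifies the $A_\infty$ map equations one arity at a time, with five cases in arity two. Here there is one equation, with no cases, and the deformation retraction is read off from a direct sum decomposition. The closest short argument we know is Case's construction of the Rumin algebra of a contact manifold~\cite{case}, which follows Calderbank-Diemer~\cite{cd} and Rumin~\cite{rumin}. It is the contact counterpart of $p=0$, and our homotopy $h$ is the analogue of Case's operator $\Gamma$. That argument takes the $A_\infty$ identities from Markl's transfer theorem~\cite{markl}. To reach Theorem~\ref{thm.main} the same way, one needs a retraction, the transfer theorem, and a comparison of the transferred operations with those of~\cite{tty}. Our proof needs no transfer theorem. It also does not assume the result of~\cite[Section~5]{tty} that $\cF_p$ is an $A_\infty$-algebra, but reproves it.

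Second: Which ideas are borrowed? Testing $A_\infty$ identities on one generic element is the superfield formalism; see Kajiura~\cite{kajiura}. For $p=0$ and ordinary connections, formula~\eqref{eqn.intro} is the cone curvature of Tseng-Zhou~\cite{tz-cone}, who had earlier related the twisting of $\cF_0$ to a flatness condition~\cite{tz-flat}. Solving for $\phi$ is an instance of the elimination of auxiliary fields, whose relation to homotopy transfer is well known; see for example~\cite{gr}. No result of these papers is used below. Our contribution is the closed formula~\eqref{eqn.y} for all the operations of $\cF_p$, and the proof that it yields.

Section~\ref{section.recollections} contains only definitions, and the whole proof is in Section~\ref{section.equivalence}. The Appendix recalls the classical passage from the cone to the sphere bundle. We do not revisit the later results of~\cite{tt}, such as the Calabi-Yau property.

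\section{Recollections}\label{section.recollections}

We fix $(M^{2n},\om)$ and $p$, and write $\Om=\Om(M)$ and $\zeta=\om^{p+1}$. Wedge signs are omitted, and $\zeta$ also denotes multiplication by $\zeta$. Tensor products of maps are evaluated using the Koszul sign rule.

\subsection{The Lefschetz decomposition}
For $0\le k\le n$, let $P^k$ be the space of primitive $k$-forms, that is, those killed by $\om^{n-k+1}$. Set $P^k=0$ for other $k$. The Lefschetz decomposition states that $\om^j$ is injective on $P^k$ for $j+k\le n$, and that
\[
\Om=\bigoplus_{j,k\ge0,\ j+k\le n}\om^jP^k .
\]
Define two operators summand by summand: for $\beta\in P^k$,
\[
\rstar(\om^j\beta)=\om^{n-j-k}\beta,
\qquad
s(\om^j\beta)=
\begin{cases}
\om^{j-p-1}\beta & j>p,\\
0 & j\le p.
\end{cases}
\]
(In~\cite{tty,tt}, $s$ is called $L^{-(p+1)}$.) Then
\begin{equation}\label{eqn.projections}
\Pi=1-\zeta s
\qquad\text{and}\qquad
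\Pi^*=1-s\zeta=\rstar\,\Pi\,\rstar
\end{equation}
are the projections onto the summands with $j\le p$ and with $j+k\ge n-p$, respectively. The elements of $\Pi\Om=\ker s$ are the {\em $p$-filtered forms}; they have degree at most $n+p$. The space
\[
K:=\ker\zeta=\Pi^*\Om=\rstar\,\Pi\Om
\]
lives in degrees at least $n-p$. It is a differential ideal because $\zeta$ is closed. Finally,
\begin{equation}\label{eqn.splitting}
\Om=\Pi\Om\oplus\zeta\Om=K\oplus s\Om,
\qquad
\zeta:s\Om\xrightarrow{\ \cong\ }\zeta\Om\ \text{ with inverse } s.
\end{equation}

\subsection{The operations on \texorpdfstring{$\cF$}{F}}\label{section.operations}
If $\beta\in P^k$, then $\om^{n-k+1}d\beta=0$. Hence $d\beta=\dpp\beta+\om\,\dpm\beta$ for unique $\partial_\pm\beta\in P^{k\pm1}$. Following~\cite{ty}, one sets $\partial_\pm(\om^j\beta)=\om^j\partial_\pm\beta$ for $j+k\le n$.

As a vector space, $\cF=\cF_p$ is the sum $\Pi\Om\oplus\ov{\Pi\Om}$ of two copies of the filtered forms. A $k$-form has degree $k$ in the first copy and degree $2n+2p+1-k$ in the second. For filtered forms $a_i$, put
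\begin{align*}
D_L(a_1,a_2)&=-ds(a_1a_2)+(sda_1)\,a_2+(-1)^{|a_1|}a_1\,(sda_2),\\
T(a_1,a_2,a_3)&=a_1\,s(a_2a_3)-s(a_1a_2)\,a_3 .
\end{align*}
The operations of~\cite{tty}, in the conventions of~\cite[Section~2]{tt}, are as follows.

{\bf The differential.}
\[
m^1a=
\begin{cases}
\Pi\,da & |a|<n+p,\\
-\ov{\dpp\dpm a} & |a|=n+p,
\end{cases}
\qquad\qquad
m^1\ov\alpha=-\ov{\rstar\,d\,\rstar\alpha}.
\]

{\bf The product.}
\begin{gather*}
m^2(a_1,a_2)=
\begin{cases}
\Pi(a_1a_2) & |a_1|+|a_2|\le n+p,\\
\ov{\Pi\,\rstar D_L(a_1,a_2)} & |a_1|+|a_2|>n+p,
\end{cases}
\qquad
m^2(\ov\alpha_1,\ov\alpha_2)=0,\\
m^2(a,\ov\alpha)=(-1)^{|a|}\,\ov{\rstar(a\,(\rstar\alpha))},
\qquad
m^2(\ov\alpha,a)=\ov{\rstar((\rstar\alpha)\,a)}.
\end{gather*}

{\bf The remaining operations.} If $|a_1|+|a_2|+|a_3|\ge n+p+2$, then
\[
m^3(a_1,a_2,a_3)=\ov{\Pi\,\rstar T(a_1,a_2,a_3)}.
\]
In lower degrees, or if some input is barred, $m^3$ is zero. So is every $m^l$ with $l\ge4$.

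\subsection{\texorpdfstring{$A_\infty$}{A-infinity} maps}
Let $(\cC,d,\mu)$ be a differential graded algebra (dga). With the signs of~\cite[Section~3.4]{keller}, which are also those of~\cite{tt}, an $A_\infty$ map $\cF\to\cC$ with $g^l=0$ for $l\ge3$ is a pair of maps $g^1:\cF\to\cC$ and $g^2:\cF^{\tensor2}\to\cC$, of degrees $0$ and $-1$, such that
\begin{equation}\label{eqn.map}
\begin{aligned}
dg^1&=g^1m^1,\\
dg^2+\mu(g^1\tensor g^1)&=g^1m^2-g^2(1\tensor m^1+m^1\tensor1),\\
\mu(g^2\tensor g^1-g^1\tensor g^2)&=-g^1m^3+g^2(1\tensor m^2-m^2\tensor1),\\
\mu(g^2\tensor g^2)&=g^2(1\tensor m^3+m^3\tensor1).
\end{aligned}
\end{equation}
(In arities five and higher, every term is zero.) It is a quasi-isomorphism if $g^1$ is one.

\section{Equivalence with the cone}\label{section.equivalence}

\subsection{\texorpdfstring{$\cF$}{F} as a subspace of \texorpdfstring{$\cC$}{C}}
From now on $\cC=\cone(\zeta)=\Om\oplus\theta\Om$, where $\theta$ is a graded-commuting variable of degree $2p+1$ and
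\[
d(\eta+\theta\xi)=d\eta+\zeta\xi-\theta\,d\xi .
\]
We identify $\ov\alpha$ with $-\theta\,\rstar\alpha$, which has the same degree. As a graded vector space, then,
\[
\cF=\Pi\Om\oplus\theta K\ \subset\ \cC .
\]
This removes all the cases from Section~\ref{section.operations}.

\begin{lemma}\label{lemma.operations}
For homogeneous elements $u=a+\theta b$ and $u_i=a_i+\theta b_i$ of $\cF$,
\begin{align*}
m^1u&=\Pi\,da+\theta\,(\Pi^*dsda-db),\\
m^2(u_1,u_2)&=\Pi(a_1a_2)+\theta\,\bigl(-\Pi^*D_L(a_1,a_2)+b_1a_2+(-1)^{|u_1|}a_1b_2\bigr),\\
m^3(u_1,u_2,u_3)&=-\theta\,\Pi^*T(a_1,a_2,a_3).
\end{align*}
\end{lemma}

\begin{proof}
The space $\Pi\Om$ lives in degrees $\le n+p$ and $\theta K$ in degrees $>n+p$. So each term above vanishes by itself outside the range of degrees assigned to it in Section~\ref{section.operations}. Our identification sends $\ov{\rstar\xi}$ to $-\theta\xi$ for $\xi\in K$, and hence $\ov{\Pi\,\rstar\eta}$ to $-\theta\,\Pi^*\eta$ for $\eta\in\Om$. Substituting gives every formula except that for $m^1a$ with $|a|=n+p$.

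In that degree $a=\om^p\beta$ with $\beta\in P^{n-p}$. Since $\om^pP^{n-p+1}=0$, we have $sda=\dpm\beta$. As $\Pi^*$ fixes $P^{n-p}$ and kills $\om P^{n-p-2}$,
\[
\theta\,\Pi^*dsda=\theta\,\dpp\dpm\beta=\theta\,\rstar\dpp\dpm a=-\ov{\dpp\dpm a}.
\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$\cF$}{F} is equivalent to \texorpdfstring{$\cC$}{C}}
In this notation, the map of Tanaka-Tseng takes the following form.

\begin{defn}\label{defn.g}
For $u=a+\theta b$ and $u_i=a_i+\theta b_i$ in $\cF$, let
\[
g^1u=u-\theta\,sda,
\qquad
g^2(u_1,u_2)=-\theta\,s(a_1a_2).
\]
\end{defn}

\begin{theorem}\label{thm.map}
The maps $g^1$ and $g^2$ satisfy~\eqref{eqn.map}.
\end{theorem}

The proof occupies Section~\ref{section.proof}. Let us first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
{\bf The retraction.} Let $W=\theta\,s\Om$. By~\eqref{eqn.splitting}, $\cC=\cF\oplus W\oplus\zeta\Om$. Since $g^1$ is the identity modulo $W$, it is injective, and
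\[
g^1\cF\oplus W=\cF\oplus W=\Pi\Om\oplus\theta\Om .
\]
Modulo this subspace, $d$ acts on $W$ by $\theta\xi\mapsto\zeta\xi$, which is a bijection onto $\zeta\Om$. Therefore
\[
\cC=g^1\cF\oplus(W\oplus dW).
\]
Both summands are subcomplexes, the first by Theorem~\ref{thm.map}. The operator $h(\eta+\theta\xi)=\theta\,s\eta$ kills $g^1\cF$ and $W$, and $hdw=w$ for $w\in W$. So $dh+hd$ is the projection onto the second summand. If $f:\cC\to\cF$ is the projection onto the first followed by $(g^1)^{-1}$, then $f$ is a chain map with
\[
fg^1=\id_\cF,\qquad \id_\cC-g^1f=dh+hd .
\]
In particular, $g^1$ is a quasi-isomorphism.

{\bf Naturality.} Pullback by a local symplectomorphism preserves $d$, products, and the Lefschetz decomposition. It therefore commutes with the $m^l$, the $g^l$, $f$, and $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.map}}\label{section.proof}
Let $R$ be a $\ZZ$-graded associative $\RR$-algebra. We tensor all our spaces with $R$, grade them by total degree, and extend each multilinear map $\Phi$ by the usual rule
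\[
\Phi(v_1r_1,\ldots,v_lr_l)=(-1)^{\sum_{i<j}|r_i||v_j|}\,\Phi(v_1,\ldots,v_l)\,r_1\cdots r_l .
\]
This rule respects composition of multilinear maps. Thus $\cC\tensor R$ is a dga in which $\zeta$ and $\theta$ are graded central, and $K\tensor R$ is a two-sided differential ideal of $\Om\tensor R$. The formulas of Lemma~\ref{lemma.operations} and Definition~\ref{defn.g} remain valid, since they keep their inputs in order and their only degree-dependent signs are Koszul signs.

For $x\in\cF\tensor R$ of degree one, put
\[
X=g^1x+g^2(x,x),
\qquad
y=m^1x+m^2(x,x)-m^3(x,x,x).
\]

\begin{lemma}\label{lemma.generic}
The equations~\eqref{eqn.map} hold provided that, for all $R$ and $x$,
\begin{equation}\label{eqn.one}
dX+X^2=g^1y+g^2(x,y)-g^2(y,x).
\end{equation}
\end{lemma}

\begin{proof}
Let $E_l$ be the left side minus the right side of the $l$th line of~\eqref{eqn.map}. When $E_l$ is evaluated on $(x,\ldots,x)$, the Koszul rule changes the signs of the terms with $1\tensor m^1$, $g^1\tensor g^2$, and $1\tensor m^3$, and of no others. So~\eqref{eqn.one} says that $\sum_{l=1}^4E_l(x,\ldots,x)=0$.

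Given homogeneous $u_1,\ldots,u_l\in\cF$, take for $R$ the free associative algebra on generators $t_i$ of degree $1-|u_i|$, and let $x=\sum_i u_it_i$. The coefficient of the word $t_1\cdots t_l$ in the vanishing sum is $\pm E_l(u_1,\ldots,u_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.map}]
Write $x=a+\theta b$, so that $a$ is odd, $b$ is even, and $\zeta b=0$. For even $\eta\in\Om\tensor R$, let $[a,\eta]=a\eta-\eta a$ and $\nabla\eta=d\eta+[a,\eta]$. Put
\[
F=da+a^2,\qquad \phi=b-sF .
\]
The Bianchi identity $\nabla F=0$ holds because $dF=(da)a-a\,da=-[a,F]$.

{\bf The left side of~\eqref{eqn.one}.} By Definition~\ref{defn.g}, $X=a+\theta\phi$. By~\eqref{eqn.projections}, $F+\zeta\phi=\Pi F$. Hence
\begin{equation}\label{eqn.curvature}
dX+X^2=F+\zeta\phi-\theta\,\nabla\phi=\Pi F-\theta\,\nabla\phi .
\end{equation}

{\bf The operations.} Lemma~\ref{lemma.operations} gives
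\begin{align*}
m^1x&=\Pi\,da+\theta\,\Pi^*dsda-\theta\,db,\\
m^2(x,x)&=\Pi(a^2)+\theta\,\Pi^*\bigl(ds(a^2)+[a,sda]\bigr)-\theta\,[a,b],\\
-m^3(x,x,x)&=\theta\,\Pi^*[a,s(a^2)].
\end{align*}
The four terms under $\Pi^*$ add up to $\nabla(sF)$. Also $\nabla b=\Pi^*\nabla b$, since $K$ is a differential ideal. So
\begin{equation}\label{eqn.y}
y=\Pi F-\theta\,\Pi^*\nabla\phi .
\end{equation}

{\bf The right side of~\eqref{eqn.one}.} By the Bianchi identity, $\nabla(\Pi F)=\nabla(F+\zeta\phi)=\zeta\nabla\phi$. Definition~\ref{defn.g} and~\eqref{eqn.y} now give
\[
g^1y+g^2(x,y)-g^2(y,x)
=y-\theta\,s\nabla(\Pi F)
=\Pi F-\theta\,(\Pi^*+s\zeta)\nabla\phi .
\]
Since $\Pi^*+s\zeta=1$, this equals~\eqref{eqn.curvature}.
\end{proof}

\begin{remark}\label{remark.relations}
We never used the $A_\infty$ relations for $\cF$, and they now follow. As in~\cite[Section~3.6]{keller}, encode the operations as coderivations $\delta_\cF$ and $\delta_\cC$ of the reduced tensor coalgebras on $\cF[1]$ and $\cC[1]$, and encode $(g^1,g^2)$ as a coalgebra map $G$. Then~\eqref{eqn.map} reads $G\delta_\cF=\delta_\cC G$, so $G\delta_\cF^2=\delta_\cC^2G=0$. Filtering by word length shows that $G$ is injective, because $g^1$ is. Hence $\delta_\cF^2=0$, which is the list of $A_\infty$ relations.
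\end{remark}

\begin{remark}
After Lemma~\ref{lemma.operations}, symplectic geometry enters only through naturality. The rest applies to any cdga over a field, any closed even element $\zeta$, and any linear map $s$ of degree $-|\zeta|$ with $\zeta s\zeta=\zeta$ and $s\zeta s=s$, if one takes the formulas of that lemma as definitions. When $d=0$, it gives a minimal model of $\cone(\zeta)$ whose only operations are $m^2$ and $m^3$. The existence of such a model was shown by Zhou~\cite{zhou}.
\end{remark}

\section{Appendix: From the cone to the sphere bundle}

Suppose $[\om]$ is the first Chern class of a complex line bundle $L$, and let $\pi:E_p\to M$ be the unit sphere bundle of $L^{\oplus(p+1)}$. Composing $g$ with the map below gives the equivalence $\cF_p\simeq\Om(E_p)$ of~\cite{tt}. The argument is the standard local-to-global one, as in the Appendix of that paper.

\begin{prop}
There is a quasi-isomorphism of cdgas $\cC\to\Om(E_p)$.
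\end{prop}

\begin{proof}
An oriented sphere bundle has a global angular form $\psi$: it restricts to a generator of the top cohomology of each fiber, and $d\psi=-\pi^*e$ for a form $e$ representing the Euler class~\cite[\S11]{bott-tu}. Here that class is $[\zeta]$, so $\zeta=e+d\lambda$ for some $\lambda$. The form $\vartheta=\pi^*\lambda-\psi$ satisfies $d\vartheta=\pi^*\zeta$. Hence
\[
\rho(\eta+\theta\xi)=\pi^*\eta+\vartheta\,\pi^*\xi
\]
is a map of cdgas, compatible with restriction to open subsets of $M$.

Over an open set $U\cong\RR^{2n}$, write $\zeta=d\gamma$. Then $\theta-\gamma$ is closed and $\cC(U)=\Om(U)\oplus(\theta-\gamma)\Om(U)$, so $1$ and $\theta-\gamma$ give a basis of $H^*(\cC(U))$. Their images give a basis of $H^*(\pi^{-1}U)\cong H^*(S^{2p+1})$. Thus $\rho$ is a quasi-isomorphism of bounded complexes of sheaves on $M$. Every term is a sheaf of $C^\infty_M$-modules, hence fine, so $\rho$ is also a quasi-isomorphism on global sections.
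\end{proof}

\end{document}
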